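\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\hF}{\widehat F}

\title[Fixed subgroups and hyperbolic mapping tori]{Computing fixed subgroups and detecting hyperbolic mapping tori: a polynomial time algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every fixed $N$ we give a polynomial time algorithm that takes an arbitrary endomorphism $\Phi$ of the free group $F_N$, decides whether the mapping torus of $\Phi$ is word-hyperbolic, and computes the rank and a compressed basis of the fixed subgroup of $\Phi$. The algorithm also finds all periodic conjugacy classes and decides twisted conjugacy.

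In particular, hyperbolicity of $F_N\rtimes\Z$ can be decided in time polynomial in the length of the standard presentation. These problems were known to be decidable, but the known algorithms came without complexity estimates, even for automorphisms. No irreducibility assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_N$ be the free group with basis $A=\{a_1,\dots,a_N\}$ and let $\Phi$ be an endomorphism of $F_N$. Two basic objects attached to $\Phi$ are its \emph{fixed subgroup} and its \emph{mapping torus},
\[
\Fix(\Phi)=\{w\in F_N \mid \Phi(w)=w\},\qquad G_\Phi=\langle A,t\mid tat^{-1}=\Phi(a),\ a\in A\rangle .
\]
Bestvina and Handel~\cite{BH92} introduced train tracks to prove that $\rk\Fix(\Phi)\le N$ for automorphisms, and by Imrich and Turner~\cite{IT} this bound passes to endomorphisms. Brinkmann~\cite{Br00} proved that for an automorphism $\Phi$ the group $G_\Phi$ is word-hyperbolic exactly when $\Phi$ is \emph{atoroidal}, that is, has no nontrivial periodic conjugacy class. Mutanguha~\cite{Mu21} proved that for injective $\Phi$ the group $G_\Phi$ is hyperbolic exactly when there are no $c\ne1$ and $k,\kappa\ge1$ with $\Phi^k(c)$ conjugate to $c^\kappa$.

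The corresponding algorithmic questions have proved difficult. Cohen and Lustig~\cite{CL} computed $\Fix(\Phi)$ for positive automorphisms. For general automorphisms this was done by Bogopolski and Maslakova~\cite{BM}, and again by Feighn and Handel~\cite{FH}, whose construction of CT train tracks also decides atoroidality. Mutanguha~\cite{Mu22} extended the computation of $\Fix(\Phi)$ to endomorphisms. Twisted conjugacy was solved in~\cite{BMMV} for automorphisms and in~\cite{Lo} for injective endomorphisms. None of these general algorithms comes with a complexity estimate. Note that $\Fix(\Phi)$ is the equalizer of $\Phi$ and the identity, and that Carvalho~\cite{Ca} has recently shown the Post Correspondence Problem, which concerns general equalizers, to be undecidable for free groups.

The closest quantitative result is due to Kapovich, with an appendix by Bell~\cite{KB}. They decide in polynomial time whether an automorphism of $F_N$ is fully irreducible, and they find the periodic conjugacy classes of an expanding irreducible train track map. Their algorithm stops as soon as it meets an invariant subgraph. Kapovich points out in~\cite{KB} that it is unclear whether the general methods of~\cite{FH} admit any reasonable complexity bound.

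In this paper we obtain polynomial bounds for all endomorphisms. Put $|\Phi|_A=\max_i|\Phi(a_i)|_A$. A \emph{compressed word} is a word given by a straight-line program (see Section~\ref{sec:b}). The subgroup $\Phi^N(F_N)$ contains $\Fix(\Phi)$ and embeds in $G_\Phi$. By a \emph{compressed basis} of a subgroup of $\Phi^N(F_N)$ we mean a free basis whose elements are given by compressed words in the generators $A\cup\{t\}$ of $G_\Phi$.

\begin{thm}\label{thm:A}
Let $N\ge1$ be fixed. There is an algorithm that, given an endomorphism $\Phi$ of $F_N$ as the tuple $(\Phi(a_1),\dots,\Phi(a_N))$, does the following in time polynomial in $|\Phi|_A$.
\begin{enumerate}
\item It decides whether $G_\Phi$ is word-hyperbolic.
\item It computes the rank of $\Fix(\Phi)$ and a compressed basis of $\Fix(\Phi)$.
\item It computes compressed bases of finitely many subgroups, such that a nontrivial conjugacy class is $\Phi$-periodic if and only if it meets one of them.
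\item Given also compressed words $u,v$ over $A^{\pm1}$, it decides whether $v=wu\Phi(w)^{-1}$ for some $w\in F_N$. Here the time is polynomial in $|\Phi|_A$ and the sizes of the two programs.
\end{enumerate}
Moreover, the Stallings graph of $\Fix(\Phi)$, and hence an uncompressed basis, can be written down in time polynomial in $|\Phi|_A$ and the number of edges of that graph.
\end{thm}

An automorphism is \emph{primitively atoroidal} if no primitive conjugacy class is periodic. Part (1) of the next corollary supplies the complexity estimate that \cite{KB} obtains for irreducible train track maps and leaves open in general. Part (2) may be compared with Wagner's algorithm~\cite{Wa}, which requires a small cancellation hypothesis on $\Phi$.

\begin{cor}\label{cor:B}
For fixed $N$, the following can be done in time polynomial in $|\Phi|_A$.
\begin{enumerate}
\item Deciding whether $\Phi\in\Aut(F_N)$ is atoroidal, and whether it is primitively atoroidal.
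\item Computing the Nielsen number of a self-map of a finite graph, or of a compact surface with nonempty boundary, from the induced endomorphism $\Phi$ of its fundamental group $F_N$.
\end{enumerate}
\end{cor}

The degrees of our polynomials depend on $N$. In terms of word length in $\Out(F_N)$ our bounds are exponential, as are those of~\cite{KB}. We do not prove that the Stallings graph of $\Fix(\Phi)$ has polynomial size.

The proof is an induction on the rank. The difficulty with reducible maps is that improving one stratum may lengthen, exponentially, the paths in lower strata to which it is attached. We let this happen. Those paths are stored in compressed form, and only the diagonal blocks of the transition matrix are kept small. This leads to a train track map on a free splitting of $F_N$ (Section~\ref{sec:tt}). We then have to work with paths of exponential length, so we cannot follow an orbit edge by edge. The key estimate, Lemma~\ref{lem:tile}, shows that the cancellation in a path with $r$ edges is resolved after a number of iterations logarithmic in $r$. As a result, distances in the limit $\mathbb R$-tree can be computed exactly in polynomial time. In that tree an element of the mapping torus acts as a homothety. We locate its fixed point and pass to a simplicial tree of Nielsen paths, where the problems reduce to pattern matching and to problems in smaller rank.

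Several ingredients are borrowed. The moves of Section~\ref{sec:tt} are those of~\cite{BH92}; see \cite{CT,Ly} for graphs of groups and \cite{DV} for endomorphisms. The count of rounds is Bell's~\cite{KB}. Compressed words were first applied to $\Aut(F_N)$ by Schleimer~\cite{Sch}. The limit tree and its homotheties come from~\cite{GJLL}. The forest of Section~\ref{sec:N} is a variant of the graph of Nielsen paths in~\cite{FH,KB}. Reducing twisted conjugacy and fixed subgroups to an orbit problem, first solved by Brinkmann~\cite{Br10}, is also the strategy of~\cite{BM}.

\section{Background}\label{sec:b}

\begin{conv}
The integer $N$ is fixed, and all finitely generated free groups considered have rank at most $2N$. \emph{Bounded} means bounded by a computable function of $N$. \emph{Polynomial} means bounded by a polynomial, depending only on $N$, in the size of the input. To \emph{compute} something means to do so in polynomial time.
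\end{conv}

Until the end of the proof of Theorem~\ref{thm:main}, $\Phi$ is an \emph{injective} endomorphism of a free group $F$, and $G$ is its mapping torus. The \emph{degree} $G\to\Z$ sends $t$ to $1$ and $F$ to $0$. Its kernel is $\hF=\bigcup_k t^{-k}Ft^k$. Put $G^+=\bigcup_{k\ge1}Ft^k$.

If $g,g'\in G^+$ have the same degree and $h\in\hF$, then $g'^khg^{-k}\in F$ for large $k$. Hence any $h\in\hF$ with $hgh^{-1}=g'$ lies in $F$. In particular the centralizer $C(g)$ of $g$ in $\hF$ lies in $F$. We have $C(t)=\Fix(\Phi)$, and $w(ut)w^{-1}=wu\Phi(w)^{-1}t$. An element $1\ne c\in F$ is \emph{periodic} if $\gamma c\gamma^{-1}=c$ for some $\gamma\in G^+$. It is \emph{stretched} if $\gamma c\gamma^{-1}=c^\kappa$ for some $\gamma\in G^+$ and $\kappa\ge2$.

\begin{lem}\label{lem:Q}
There is a bounded $Q\ge1$ such that, for $g,g'\in Ft$, if $g^k=g'^k$ for some $k\ge1$ then $g^Q=g'^Q$.
\end{lem}

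\begin{proof}
Put $h_k=g^kg'^{-k}$. Extend conjugation by $g$ to an endomorphism $\Psi$ of $F\ast\langle z\rangle$ by $\Psi(z)=h_1zh_1^{-1}$. Then $\Psi^k(z)=h_kzh_k^{-1}$. If $k\ge 1$ is least with $h_k=1$, then $\Psi$ restricts to an automorphism of order $k$ of $\Fix(\Psi^k)$, a free group of rank at most $2N+1$~\cite{BH92,IT}. Finite subgroups of $\Aut(F_r)$ embed in $GL_r(\Z/3)$, by the classical theorems of Baumslag--Taylor and Minkowski. So $Q=|GL_{2N+1}(\Z/3)|$ works.
\end{proof}

A \emph{straight-line program} (SLP) is a list of instructions $X_i=X_jX_k$, $X_i=X_j^{-1}$ or $X_i=a$, where $j,k<i$ and $a$ is a letter. Its size is the number of instructions. We use the following standard facts; see~\cite{Loh12,Loh14,Sch}.

\begin{prop}\label{prop:slp}
For compressed words one can compute lengths, letter counts, subwords with given end positions, powers with binary exponent, free reductions, and images under deterministic finite transducers. One can decide equality, decide conjugacy in a free group, and find the first occurrence of one word in another after a given position. The alphabet and the transducer may be part of the input.
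\end{prop}

Let $\Theta$ be a substitution given by SLPs of total size $S$. A \emph{$\Theta$-program} is an SLP in which instructions $X_i=\Theta(X_j)$ are also allowed. A $\Theta$-program of size $s$ converts to an SLP of size $O(s(s+S))$: introduce variables for $\Theta^j(X_i)$ with $j\le s-i$, and for $\Theta^j(a)$ with $j\le s$.

A \emph{splitting} of $F$ is a simplicial tree $T$ with a cocompact action of $F$, without inversions and with trivial edge stabilizers. It is recorded by the graph of groups $\Delta=T/F$, a basis of each vertex group $F_v$, and mutually inverse isomorphisms between $F$ and $\pi_1(\Delta,o)$ given by SLPs. A path is recorded as a word $w_0e_1w_1\cdots e_rw_r$, whose \emph{syllables} $w_i$ lie in the vertex groups. Vertices and edges of $T$ are named by compressed paths from the base vertex, also denoted $o$. By free reduction we can compute the geodesic between two vertices. So we can compute medians, the $i$-th edge of a geodesic, and the unique element of $F$ taking an edge to another edge of its orbit.

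A \emph{turn} is an ordered pair of distinct directions at a point. The \emph{type} of a turn at a vertex is its $F$-orbit, recorded by two edges of $\Delta$ and a syllable. Any two consecutive edges of a compressed geodesic are separated by one of the instructions $X_i=X_jX_k$. Hence a compressed geodesic has only polynomially many distinct syllables and types. Keeping track of the first and last edge in each variable, we can compute an SLP for it over the alphabet of its edges and syllables, and an SLP for its sequence of types. Equal syllables, and equal types, are treated as the same letter.

A \emph{representative} of $\Phi$ on $T$ is a map $f\colon T\to T$ with $f(wx)=\Phi(w)f(x)$, sending vertices to vertices and edges to possibly trivial edge-paths. It is recorded by homomorphisms $\Phi_v\colon F_v\to F_{f(v)}$, the paths $f(e)$, and the name of $f(o)$, all compressed. Letting $t$ act as $f$, we get an action of the semigroup $F\cup G^+$ on $T$. We write $M(f)$ for the transition matrix on the edges of $\Delta$, and $\rho(f)$ for its spectral radius.

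\begin{defn}[Models]
A \emph{model} of $\Phi$ is a representative $f$ on a splitting with trivial vertex groups and at most $3N$ orbits of edges. Its \emph{size} is the total size of its SLPs plus $\lceil\rho(f)\rceil$.

A general representative has \emph{modelled vertex groups} if each nontrivial $F_v$ is given as $\pi_1(\Gamma_v)$, for a graph $\Gamma_v$ with boundedly many edges, and each $\Phi_v$ is induced by a compressed graph map $\Gamma_v\to\Gamma_{f(v)}$ and a compressed path between base points. The spectral radius of the union of these maps is then added to the size.
\end{defn}

Thus the entries of the transition matrix may be exponentially large, but its spectral radius is counted in unary. A model of $\Phi$ gives a model of polynomial size for conjugation by any compressed $\gamma\in G^+$ of bounded degree. If the vertex groups are modelled and such a $\gamma$ fixes a vertex $v$, then conjugation by $\gamma$ on $F_v$ has a model of polynomial size (Lemma~\ref{lem:val} below removes surplus edges). Its mapping torus is the subgroup $\langle F_v,\gamma\rangle$ of $G$.

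We prove the following statement by induction on the rank.

\begin{thm}\label{thm:main}
Given a model of an injective endomorphism $\Phi$ of a free group $F$ of rank $n\le N$, the following problems can be solved in polynomial time. Input elements of $F$ are compressed words.
\begin{itemize}
\item[(A)] Given $g,g'\in Ft$, decide whether they are conjugate by an element of $F$, and if so find one. Find a basis of $C(g)$. These outputs are compressed words in the generators of $G$.
\item[(B)] Given $g,g'\in Ft$ and $w,w'\in F$, find the set of $k\in\Z$ with $g^kwg'^{-k}=w'$.
\item[(C)] Find boundedly many $\gamma_i\in G^+$ of bounded degree, such that every periodic element is conjugate in $F$ into some $C(\gamma_i)$. Decide whether there is a stretched element.
\end{itemize}
\end{thm}

By Lemma~\ref{lem:Q}, the set in (B) is empty, a single integer (written in binary), or a residue class modulo a divisor of $Q$. If $g^Qwg'^{-Q}=w$, it is found by testing $0\le k<Q$. Otherwise there is at most one solution. Exchanging $w$ and $w'$ changes the sign of $k$, and we may replace $g'$ by $wg'w^{-1}$. So (B) reduces to finding the solution, if there is one, of
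\begin{equation}\label{eq:B}
g^kg'^{-k}=h,\quad k\ge0,\qquad\text{where } h\in F\text{ and } g\ne g'.
\end{equation}
Any polynomially bounded $k$ can be tested directly, using a $\Phi$-program.

\section{Train tracks with compressed syllables}\label{sec:tt}

\begin{lem}\label{lem:val}
Let $f$ be a representative, and let $v$ be a vertex with trivial stabilizer and valence one or two. Suppose $\Delta$ is not a circle with one edge. Then collapsing the orbit of a suitable edge at $v$ yields a representative $f'$, with the same vertex groups, such that $\rho(f')\le\rho(f)$.
\end{lem}

\begin{proof}
In valence one, $M(f')$ is a submatrix of $M(f)$. In valence two, let $e_1,e_2$ be the edges at $v$. For $x>\rho(f)$ there are positive weights $\nu$ on the edges of $\Delta$ with $f_*\nu\le x\nu$. Suppose $\nu(e_1)\le\nu(e_2)$. Let $c$ collapse $e_2$, let $s$ be the homotopy inverse that stretches $e_1$ over both edges, and put $f'=cfs$. The restriction $\nu'$ of $\nu$ satisfies $s_*\nu'\le\nu$, so $f'_*\nu'\le x\nu'$ and $\rho(f')\le x$. As $x$ decreases to $\rho(f)$, one of the two choices occurs infinitely often. The algorithm tries both.
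\end{proof}

A turn is \emph{illegal} if its directions are identified by an iterate of $f$. A path is \emph{legal} if it is a geodesic with no illegal turn. We call $f$ a \emph{train track map} if the images of edges are nontrivial and legal.

\begin{prop}\label{prop:tt}
From a model of $\Phi$ of size $S$, in rank $n\ge1$, one can compute a representative $f\colon T\to T$ with $\rho(f)\le S$, with at most $3N$ orbits of edges, and with modelled vertex groups of rank less than $n$, such that one of the following holds.
\begin{itemize}
\item[(i)] The map $f$ is constant.
\item[(ii)] The map $f$ is a simplicial embedding that permutes the orbits of edges.
\item[(iii)] The map $f$ is a train track map, $M(f)$ is irreducible, and $\rho(f)>1$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Normalization.} Tighten the paths $f(e)$ and apply Lemma~\ref{lem:val} as long as possible, tightening after each use. The tree is then minimal and has $m\le3N$ orbits of edges. Put $M(f)$ in block triangular form, with each diagonal block irreducible or a $1\times1$ zero matrix. Choose a diagonal block whose edges are not crossed by the images of the other edges, and collapse all the other edges. This does not increase $\rho(f)$, and the new vertex groups are proper free factors.

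If the collapse makes a new element elliptic, we say that a new \emph{phase} begins. The new graphs $\Gamma_v$ are then the non-contractible components of the collapsed subgraph, with the old graphs $\Gamma_v$ inserted at its vertices. The map on them has a block triangular matrix, whose diagonal blocks come from $M(f)$ and from the old vertex maps. So its spectral radius is at most $S$. Chains of free factor systems have bounded length, so there are boundedly many phases.

We stop if $M(f)=(0)$, which gives (i), or if (iii) holds. We also stop if $M(f)$ is a permutation matrix. Then $f$ is injective on edges, because $\Phi$ is injective and $F$ acts freely on edges, and (ii) holds. In the remaining case we perform the following round and normalize again.

\emph{A round.} Here $M(f)$ is irreducible, $\rho(f)>1$, and some $f(e)$ takes an illegal turn. Distinct directions in one $F$-orbit are never identified by $f$. There are $2m$ orbits of oriented edges, so an illegal turn degenerates within $2m$ iterations. Subdivide $e$ at a point $P$ that maps to the illegal turn. Let $k\le2m+1$ be least such that $f^k$ identifies the two directions at $P$.

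Suppose $k\ge2$. The image under $f^{k-1}$ of the turn at $P$ consists of edges $e_1,e_2$ whose images begin with a common edge $e'$. This turn is not at a translate of $P$, since otherwise $k=1$. Some $f^j(e')$, with $j$ at most the current number of edge orbits, has more than one edge. So by at most $j$ subdivisions we can create a vertex $x$ inside $e'$. Subdivide $e_1$ and $e_2$ at the first preimages $x_1,x_2$ of $x$, and fold their initial segments equivariantly. These segments lie in distinct orbits, and so do $x_1$ and $x_2$. This is also true when $e_2$ is a translate of $\bar e_1$, because $f(e_1)$ then has at least two edges. So the fold changes no vertex group, leaves $P$ of valence two, and decreases $k$.

In these moves we do not tighten. Each of them replaces a product $M=M_1M_2$ by $M_2M_1$, where $M_1,M_2$ are nonnegative with no zero rows or columns. This preserves irreducibility and the spectral radius. After boundedly many moves $k=1$. Now push $f(P)$ across the common first edge of the two images. This lowers some entries of an irreducible matrix, so $\rho(f)$ strictly decreases.

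\emph{Complexity.} The entries of an irreducible $m\times m$ integer matrix are at most $\rho^m$, since each nonzero entry lies on a cycle of length at most $m$. Hence there are polynomially many possible matrices at the start of a round, and none occurs twice. So there are polynomially many rounds. For the same reason, after the first normalization the paths $f(e)$ always have polynomially many edges. We store them as explicit lists of edges and syllables.

Within a phase, the union $\Theta$ of the maps $\Phi_v$ does not change. We store all syllables as variables of one $\Theta$-program. Each move is a change of coordinates that is the identity on vertex groups and replaces edges by paths with boundedly many edges. The syllables of those paths, and of the new paths $f(e)$, are obtained from existing ones by products, inverses and applications of $\Theta$. The number of instructions added in a round is bounded by a polynomial in $S$, \emph{independently of the size of the program so far}. Thus the program has polynomial size throughout the phase, and the equality tests needed for tightening take polynomial time. The identification of $F$ with $\pi_1(\Delta)$, its inverse, and the name of $f(o)$ are updated by composing with the changes of coordinates. This too adds polynomially many instructions per round. Each of the boundedly many phases therefore increases the size of the data only polynomially.
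\end{proof}

\section{The forest of periodic Nielsen paths}\label{sec:N}

In this section and the next, $f\colon T\to T$ is as in case (iii) of Proposition~\ref{prop:tt}, and $\lambda=\rho(f)$. Give the edges their Perron--Frobenius lengths, normalized so that $\Delta$ has total length $1$, and let $f$ stretch each edge uniformly by $\lambda$. These lengths lie in the field $\Q(\lambda)$, which has bounded degree and in which we compute exactly. Let $\ell$ be the least length of an edge. Then $1/\ell$ is polynomially bounded, and $\lambda\ge2^{1/(3N)}$.

The pseudometric $\lim_k\lambda^{-k}d_T(f^kx,f^ky)$ defines an $\mathbb R$-tree $(Y,d)$ and a surjection $p\colon T\to Y$; see~\cite{GJLL}. The map $p$ is $1$-Lipschitz and is isometric on legal paths. The group $F$ acts on $Y$ by isometries, $t$ acts as a homothety of ratio $\lambda$ (not necessarily onto), and $p$ is equivariant. We say that $x$ lies \emph{over} $p(x)$.

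\begin{lem}\label{lem:bc}
\begin{enumerate}
\item If $w\in[x,y]\subset T$, then $p(w)$ is within distance $1$ of $[px,py]$.
\item If $\alpha,\alpha'\colon[0,L]\to T$ are legal, $p\alpha=p\alpha'$ and $L>2$, then $\alpha=\alpha'$ on $[1,L-1]$.
\item Every point of $T$ is interior to a legal line. The action of $F$ on $Y$ is minimal and has trivial arc stabilizers.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is bounded cancellation, as in \cite[Lemma~3.1]{BFH}. After rescaling, $f^k$ factors as a sequence of folds followed by an embedding. Each fold identifies two edges of some length $\delta$ in distinct orbits. It lowers the length of the quotient by $\delta$, and it maps each geodesic into the $\delta$-neighborhood of a geodesic. Sum over the folds and let $k\to\infty$.

(2) The projection of $\alpha'(0)$ to $\alpha$ lies on $[\alpha(0),\alpha'(0)]$. By (1) it is within distance $1$ of $\alpha(0)$. The same holds at the other end, so $\alpha'$ contains $\alpha[1,L-1]$. The parameters agree because $p\alpha$ is injective.

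(3) For each edge $e$, some $f^k(e)$ contains two coherently oriented translates of $e$. So $e$ lies on a legal axis, and $Y$ is a union of axes. Every arc of $Y$ contains the image of a legal segment $\alpha$. If $h$ fixes this image, then by (2) $\Phi^k(h)$ fixes the middle of $f^k(\alpha)$ for large $k$. Hence $h=1$.
\end{proof}

Let $v(z)$ be the number of $\Stab_F(z)$-orbits of directions at $z\in Y$. By part (3), the index inequality of Gaboriau and Levitt \cite[Theorem~III.2]{GL} applies:
\begin{equation}\label{eq:GL}
\sum_{z\in Y/F}\bigl(2\rk\Stab_F(z)+v(z)-2\bigr)\le2n-2 .
\end{equation}
All terms are nonnegative. Call $z$ \emph{singular} if its term is positive. A nonsingular point has trivial stabilizer and two directions. There are boundedly many orbits of directions at singular points.

A \emph{V-path} is a geodesic of $T$ with exactly one illegal turn. Its \emph{legs} $a,b$ are parametrized by arc length starting from that turn. A \emph{periodic indivisible Nielsen path} (pINP) is a V-path whose endpoints are fixed by a common element of $G^+$. For a V-path that is an edge-path, let $s>0$ be maximal with $pa=pb$ on $[0,s]$, and call $(a(s),b(s))$ its \emph{tip}. By Lemma~\ref{lem:bc}(2), for $s'<s$ the points $a(s')$ and $b(s')$ are identified by an iterate of $f$. So if the endpoints of an arbitrary V-path have the same image in $Y$, then they are identified by an iterate of $f$ or they form a tip. In particular the endpoints of a pINP form a tip.

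\begin{lem}\label{lem:V}
There is $K_0$, bounded by a polynomial in $\lambda$ and $1/\ell$, with the following properties. There are at most $K_0$ orbits of tips. For each tip $(x,x')$, either $f^{K_0}x=f^{K_0}x'$ is a vertex, or $[f^{K_0}x,f^{K_0}x']$ is a pINP. This also holds after subdividing $T$ at an $f$-invariant finite set of orbits.
\end{lem}

\begin{proof}
There are at most $2/\ell$ orbits of oriented edges. We use twice the fact that $F$ acts freely on the directions of $Y$. First, the two directions of an illegal turn have the same image, so there are at most $(2/\ell)^2$ orbits of illegal turns. Second, at two given distinct points of $T$ there are at most $(2/\ell)^2$ pairs of directions with the same image. Indeed, two such pairs with the same two orbits differ by a single element of $F$, which fixes both points and so is trivial.

A tip is determined by the pair of edges containing $a(s')$ and $b(s')$ for $s'$ slightly less than $s$. If $s\le\ell$, this pair is the illegal turn. Otherwise each leg has at most one vertex in the interval $(s-\ell,s)$. So on a subinterval of length $\ell/3$ the legs run inside single edges $e,e'$. Let $j$ be least with $\lambda^j\ell/3>2$. By Lemma~\ref{lem:bc}(2), the paths $f^j(e)$ and $f^j(e')$ share an edge. They have polynomially many edges, and a shared edge determines the pair $(e,e')$ up to $F$. So there are polynomially many orbits of pairs $(e,e')$. At most two further choices of a pair of directions determine the tip. This proves the first claim.

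If the tightened image of the V-path is again a V-path, its tip is $(fx,fx')$. Otherwise $fx=fx'$ is a vertex. If the second case does not occur within $K_0$ steps, then an orbit of tips repeats. That tip is fixed by an element of $G^+$, and so are its images.
\end{proof}

A point or direction of $T$ is \emph{periodic} if it is fixed by an element of $G^+$, or equivalently if it is $f$-periodic in $\Delta$. We enlarge $K_0$ so that $f^{K_0}$ sends every direction at a vertex to a periodic direction. If $\gamma\in G^+$ fixes a direction $\xi$, then the $\gamma$-iterates of a short segment in the direction $\xi$ exhaust a legal ray $E_\xi$, the \emph{eigenray}. It does not depend on $\gamma$, since at most one element of each degree fixes $\xi$.

\begin{defn}
The bipartite graph $\cN$ has as vertices the periodic points of $T$ and the images in $Y$ of the periodic directions. Each periodic direction $\xi$ at $x$ gives an edge joining $x$ to $p(\xi)$.
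\end{defn}

The semigroup $F\cup G^+$ acts on $\cN$, each element acts injectively on edges, and $F$ acts freely on edges. Each component lies over a single point of $Y$. Every periodic point has valence at least two in $\cN$, as one sees by iterating a legal line through it.

\begin{prop}\label{prop:N}
\begin{enumerate}
\item If $\xi\ne\xi'$ are periodic directions at $x,x'$ with $p(\xi)=p(\xi')$, then $p(E_\xi)=p(E_{\xi'})$, and $[x,x']$ is a pINP with end directions $\xi,\xi'$. Every pINP arises in this way. The graph $\cN$ is a forest, and its geodesics between periodic points correspond to the geodesics of $T$ that are concatenations of pINPs.
\item Let $\gamma\in G^+$ fix $z\in Y$. Every direction at $z$ fixed by $\gamma$ is the image of a periodic direction. Any two points over $z$ are sent into one component of $\cN$ by all large powers of $\gamma$. Exactly one component of $\cN$ is mapped into itself by $\gamma$.
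\item The part of $\cN/F$ over singular points has boundedly many edges. It contains all pINPs.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose elements of $G^+$ of the same degree fixing $\xi$ and $\xi'$. Both fix $p(\xi)$, so they are equal. Hence $p(E_\xi)$ and $p(E_{\xi'})$ are the same invariant ray. By Lemma~\ref{lem:bc}(2), $E_\xi(s)=E_{\xi'}(s)$ for $s\ge1$. The segments up to the first meeting point form a pINP. Conversely, an element fixing the endpoints of a pINP fixes its end directions, and these have the same image. A reduced path in $\cN$ gives pINPs that meet in distinct directions, and their concatenation is a nontrivial geodesic of $T$. So $\cN$ has no cycles.

(2) Suppose that $\gamma$ fixes a direction at $z$. Let $\alpha$ be a short legal segment, starting at $x$, that maps to an initial segment of the invariant ray in this direction. For large $k$ the segments $\gamma^k\alpha$ and $\gamma^{k+1}\alpha$ meet, by Lemma~\ref{lem:bc}(2). So $[\gamma^kx,\gamma^{k+1}x]$ is trivial, or is a V-path whose endpoints have the same image. By Lemma~\ref{lem:V}, the point $\gamma^kx$ is periodic for large $k$. Then the initial direction of $\gamma^k\alpha$ is also periodic for large $k$. This proves the first claim.

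Since $v(z)$ is finite, every direction at $z$ has an image under a power of $\gamma$ that is fixed by some element of $G^+$. By the previous paragraph, every direction of $T$ at a point over $z$ is eventually periodic. Given $x,x'$ over $z$, list the points $x_0,\dots,x_r$ of $[x,x']$ over $z$. The two end directions of $[x_i,x_{i+1}]$ have the same image. So for large $k$ the points $\gamma^kx_i$ and $\gamma^kx_{i+1}$ lie in one component of $\cN$. Taking $x'=\gamma x$ gives an invariant component. It is unique, since any invariant component lies over $z$.

(3) A component containing a pINP has at least three direction vertices, so it lies over a singular point. By \eqref{eq:GL}, the part of $\cN/F$ in question has boundedly many direction vertices. Let $Z=\cN_0/P$ be one of its components, where $\cN_0$ is a component of $\cN$ over $z$ and $P$ is its stabilizer in $F$. By Lemma~\ref{lem:V} the graph $Z$ is finite. Choose $\gamma\in G^+$ that fixes a point of $\cN_0$ and acts trivially on $Z$.

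The group $\Stab_F(z)$ is finitely generated. So by (2), conjugation by some $\gamma^k$ maps it into $P$. The composition $P\le\Stab_F(z)\to P\to\pi_1(Z)$ is onto, whence $b_1(Z)\le\rk\Stab_F(z)\le n$. If $Z$ has $v$ direction vertices, then the sum of $(\text{valence}-1)$ over its other vertices is $v+b_1(Z)-1$. A term of this sum can vanish only at a vertex with nontrivial stabilizer, and there are at most $n$ of these. So $Z$ has boundedly many edges. We also note that $\rk P\le2n$.
\end{proof}

Fix a bounded even $q$ such that $t^q$ acts trivially on the part of $\cN/F$ over singular points. Let $\cN^q$ be the union of the components of $\cN$ in which every edge $\xi$ is fixed by an element $g_\xi\in Ft^q$. It contains every direction fixed by an element of $Ft^q$, and every component preserved by an element of $Ft$. Indeed, a component over a nonsingular point consists of one periodic point and two directions.

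\begin{conv}\label{conv:sub}
We subdivide $T$ at all points fixed by elements of $Ft^q$, so that endpoints of pINPs become vertices. There are polynomially many orbits of such points, and they are read off from $f^q$. The new edge lengths are nonzero algebraic numbers of bounded degree and polynomially bounded height. So the new value of $1/\ell$, and with it $K_0$, is still polynomially bounded.
\end{conv}

We can compute $\cN^q/F$. Indeed, if $hp(\xi)=p(\xi')$ then $hE_\xi(s)=E_{\xi'}(s)$ for $s\ge1$. This leaves one candidate for $h$, and it works exactly when $hg_\xi h^{-1}=g_{\xi'}$. We thus obtain a list of all pINPs, each having at most $2/\ell$ edges.

Let $\cN_0$ be a component of $\cN^q$ with stabilizer $P\le F$, and let $\gamma\in G^+$ have bounded degree and preserve $\cN_0$. Then $\cN_0$ is a splitting of $P$ with boundedly many orbits of edges, and its nontrivial vertex groups are vertex groups of $T$. The element $\gamma$ acts on it as a simplicial embedding that permutes the orbits of edges and has modelled vertex groups. No pINP is a proper initial segment of another. So a deterministic transducer of polynomial size converts a compressed concatenation of pINPs to the corresponding path in $\cN_0$, copying the syllables between consecutive pINPs. In this way compressed elements of $P$ can be rewritten in the coordinates of $\cN_0$.

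\section{Computing in the limit tree}\label{sec:Y}

We keep Convention~\ref{conv:sub}.

\begin{lem}\label{lem:over}
Let $\alpha,\alpha'$ be legal edge-paths whose images in $Y$ intersect in an arc of length $\delta$, and let $\lambda^j\delta>2$. Then $f^{j+K_0}$ sends the points of $\alpha$ and $\alpha'$ over the endpoints of this arc to vertices.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bc}(2), the paths $f^j\alpha$ and $f^j\alpha'$ share a segment. Consider an endpoint of their intersection, which is a vertex. If one path stops there, or if they separate by a legal turn, then this vertex lies over the end of the overlap in $Y$. Otherwise their continuations form a V-path whose tip lies over the end of the overlap, and Lemma~\ref{lem:V} applies.
\end{proof}

A \emph{tiling} of an arc $I\subset Y$ is a sequence of edges of $T$ whose images, the \emph{tiles}, concatenate to $I$. The endpoints of tiles are \emph{division points}. Applying $f^j$ to the edges gives a tiling of $t^jI$. A point $w\in I$ has \emph{depth at most $j$} if $t^jw$ is a division point of that tiling. Distinct points of depth at most $j$ are at distance at least $\lambda^{-j}\ell$.

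\begin{lem}\label{lem:tile}
There is a polynomially bounded $K$ with the following property. If $[a,b]$ and $[a,c]$ are tiled, then the median $m$ of $a,b,c$ has depth at most $K$ in both tilings. Consequently, if $x,y$ are vertices and $[x,y]$ has $r$ edges, then $t^k[px,py]$ has a tiling for $k=K\lceil\log_2r\rceil$.
\end{lem}

\begin{proof}
Below, ``small depth'' means depth bounded by a polynomial that is independent of the two arcs.

We first show that a division point $w\in[a,m]$ of one tiling, say the first, has small depth in the second. We may assume $w$ is not a division point of the second. The tile $\sigma$ of the first tiling that ends at $w$ meets the tile $\sigma'$ of the second that contains $w$ in an arc $[w',w]$. If this arc has length at least $\ell/2$, we apply Lemma~\ref{lem:over}. Otherwise $w'$ is interior to $\sigma$ and is the initial point of $\sigma'$. The tile preceding $\sigma'$ then meets $\sigma$ in an arc of length at least $\ell/2$ ending at $w'$. By Lemma~\ref{lem:over}, $w'$ has small depth $j_1$ in the first tiling. Hence $d(w',w)\ge\lambda^{-j_1}\ell$, and Lemma~\ref{lem:over} applies to $\sigma$ and $\sigma'$ after all.

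Now let $w$ be the last division point of either tiling in $[a,m]$. It has small depth $j_2$ in both. If $w=m$ we are done. Otherwise $[w,m]$ is the intersection of two tiles, one from each tiling. Put $j=j_2+K_0$. In the two image tilings, the tiles starting at $t^jw$ come from edges whose initial directions are periodic and have the same image. These edges are initial segments of their eigenrays. By Proposition~\ref{prop:N}(1), the two tiles overlap in length at least $\ell$. So $d(w,m)\ge\lambda^{-j}\ell$, and by Lemma~\ref{lem:over} the point $m$ has small depth in both tilings.

It follows that $t^K[b,c]$ has a tiling. For the last statement, cut $[x,y]$ at a middle vertex and use induction on $\lceil\log_2r\rceil$.
\end{proof}

\begin{prop}\label{prop:dist}
Let $x,y,y'$ be vertices of $T$, named by compressed paths. One can compute:
\begin{enumerate}
\item the number $d(px,py)\in\Q(\lambda)$;
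\item given $s\in\Q(\lambda)$ with $0\le s<d(px,py)$, a nondegenerate segment of an edge whose image is a subarc of $[px,py]$ starting at distance $s$ from $px$;
\item a polynomially bounded $k$, and a vertex over $t^km$, where $m$ is the median of $px,py,py'$;
\item if $px=py$, a polynomially bounded $k$ such that $f^kx$ and $f^ky$ lie in one component of $\cN$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $[x,y]$ have $r$ edges, so that $\log r$ is polynomially bounded. By Lemma~\ref{lem:tile}, $d(px,py)$ is $\lambda^{-k}$ times a sum of at most $\lambda^kr/\ell$ edge lengths, with $k$ polynomially bounded. So it is an algebraic number of bounded degree and polynomial bit size. The geodesic $[f^jx,f^jy]$ is a concatenation of at most $r$ legal segments. So Lemma~\ref{lem:bc}(1) gives
\[
0\le\lambda^{-j}d_T(f^jx,f^jy)-d(px,py)\le2r\lambda^{-j}.
\]
Thus we can approximate $d(px,py)$ to any polynomial number of digits. Its exact value is recovered by the algorithm of Kannan, Lenstra and Lov\'asz~\cite{KLL}.

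(2) For a vertex $v\in[x,y]$, part (1) gives the distance $\pi(v)$ from $px$ to the projection of $pv$ on $[px,py]$. Bisection finds adjacent vertices with $\pi(v)\le s<\pi(v')$. The edge $[v,v']$ contains the required segment, whose position is again computed from (1).

(3) We may assume $m\ne py$. By (2), find a segment in an edge $e$, starting at a point $w$ over $m$, whose image runs along $[m,py]$ for a length $\delta>0$. Since $\delta$ was computed in polynomial time, $\log(1/\delta)$ is polynomially bounded. By Lemma~\ref{lem:tile}, for some polynomially bounded $j$ the arc $t^j[m,py]$ has a tiling. Its first tile meets $p(f^je)$ in an arc of length at least $\min(\ell,\delta)$ with endpoint $t^jm$. By Lemma~\ref{lem:over}, $f^kw$ is a vertex for a polynomially bounded $k$.

(4) Let $x_0,\dots,x_s$ be the points of $[x,y]$ over $px$. If $x_i$ is interior to an edge with endpoint $v$, then $p[x_i,v]=[px,pv]$. By Lemma~\ref{lem:tile}, this arc is tiled after $j$ iterations, where $j$ is polynomially bounded independently of $i$. As in (3), all $x_i$ become vertices after polynomially many iterations. After $K_0$ more, the end directions of each $[x_i,x_{i+1}]$ have become periodic, and they have the same image.
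\end{proof}

The group $G$ acts by homotheties on the direct limit $\widehat Y=\bigcup_kt^{-k}Y$ and on its completion, and $\hF$ acts on $\widehat Y$ with trivial arc stabilizers. An element $g\in G^+$, of ratio $\mu>1$, has a unique fixed point $z_g$ in the completion. If $z_g\in\widehat Y$ then $z_g\in Y$, as we see by applying a power of $g$. So if $z_g\notin Y$, there is only one direction at $z_g$. Every direction at $z_g$ fixed by $g$ contains a unique $g$-invariant ray from $z_g$. We call distance from $z_g$ \emph{height}.

For $y\in Y$ put $D=d(y,z_g)$, and let $\beta_i$ be the length of $[z_g,y]\cap[z_g,g^iy]$. Then $d(y,g^iy)=(1+\mu^i)D-2\beta_i$. We have $\beta_1>0$ exactly when $D>0$ and $g$ fixes the direction toward $y$. In that case $\beta_i=\beta_1$ for all $i$, and $[y,g^iy]$ meets the invariant ray in the points of heights $\beta_1$ to $\mu^i\beta_1$. In all cases $\beta_2\ge\beta_1$, and therefore
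\begin{equation}\label{eq:D}
D=\max\left\{\frac{d(y,gy)}{\mu+1},\ \frac{d(y,g^2y)-d(y,gy)}{\mu^2-\mu}\right\}.
\end{equation}
So $D,\beta_1,\beta_2$ can be computed when $y$ is the image of a vertex and $g$ has bounded degree.

\begin{lem}\label{lem:ray}
Let $g,g'\in G^+$ have the same bounded degree. Suppose they fix the directions at $z_g,z_{g'}$ toward given vertex images $y,y'$. One can decide whether some $h\in F$ conjugates $g$ to $g'$ and takes the first invariant ray to the second, and find such an $h$.
\end{lem}

\begin{proof}
Let $s$ be the larger of the two values of $\beta_1$. For a polynomially bounded $i$, both $[y,g^iy]$ and $[y',g'^iy']$ pass through height $s$ on their rays. Proposition~\ref{prop:dist}(2) gives legal segments $\alpha,\alpha'$ of a common length $\delta$ that map onto the heights $[s,s+\delta]$ of the two rays. Choose a polynomially bounded $j$ with $\mu^j\delta>2$. Any $h$ as in the statement satisfies $p(hg^j\alpha)=p(g'^j\alpha')$. By Lemma~\ref{lem:bc}(2), it takes the forward direction at the midpoint of $g^j\alpha$ to that of $g'^j\alpha'$. There is at most one such $h$, and we test whether $hgh^{-1}=g'$. If so, $h$ takes one ray to the other.
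\end{proof}

\begin{prop}\label{prop:loc}
Given $g\in Ft$, one can decide whether $z_g\in Y$. If so, one can compute a vertex of $T$ in the $g$-invariant component $\cN_g\subset\cN^q$.
\end{prop}

\begin{proof}
It is enough to find a vertex $x$ over $z_g$, because Proposition~\ref{prop:dist}(4) applied to $x,gx$ then gives $k$ with $g^kx\in\cN_g$. Put $y=p(o)$. If $D=0$, take $x=o$. If $D>0$ and $\beta_2=0$, then $z_g$ is the median of $y,gy,g^2y$. Proposition~\ref{prop:dist}(3) gives a vertex over $t^kz_g$, and we translate it by $g^kt^{-k}\in F$.

If $\beta_2>0$, then $g^q$ fixes the direction toward $y$. Suppose $z_g\in Y$. By Proposition~\ref{prop:N}(2) this direction is $p(\xi)$ for a periodic direction $\xi$. This $\xi$ is an edge of $\cN^q$: over a singular point all edges are, and over a nonsingular point there is only one component, which $g$ preserves. Hence $g^q=g_\xi$. So we apply Lemma~\ref{lem:ray} to $g^q$ and $g_\xi$, for $\xi$ in each of the polynomially many orbits of edges of $\cN^q$. A match gives $x$. If there is no match then $z_g\notin Y$.
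\end{proof}

\section{Representatives that permute edges}\label{sec:perm}

\begin{prop}\label{prop:perm}
Suppose Theorem~\ref{thm:main} holds in ranks less than $n$. Let $\Phi$ be given by a representative $f\colon T\to T$ that is a simplicial embedding, permutes the boundedly many orbits of edges, and has modelled vertex groups of rank less than $n$. Then {\rm(A)}, {\rm(B)} and {\rm(C)} can be solved in polynomial time.
\end{prop}

We keep these hypotheses throughout the section. The group $G$ acts on the simplicial tree $\widehat T=\bigcup_kt^{-k}T$. After subdividing, we may assume it acts without inversions. The group $\hF$ acts freely on the edges of $\widehat T$, and each of its orbits of edges meets $T$ in one $F$-orbit. So we may regard types as $\hF$-orbits of turns. Then $t$ permutes the types, and every $g\in Ft$ acts on them as $t$ does. Choose a bounded $q$ such that every edge $e$ of $T$ is fixed by an element $g_e\in Ft^q$, and put $R=qQ$.

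For $g\in Ft$, a vertex of $T$ nearest to the midpoint of $[o,go]$ is fixed by $g$ or lies on its axis. So we can compute such a vertex and the translation length of $g$.

\begin{lem}\label{lem:types}
One can compute the set of $k\in\Z$ satisfying any one of the following conditions:
\begin{enumerate}
\item $g^ke=e'$, for edges $e,e'$ of $T$ and $g\in Ft$ fixing the origin of $e$;
\item $t^k\theta=\theta'$, for types $\theta,\theta'$;
\item $t^kW=W'$, for compressed words $W,W'$ over the set of types.
\end{enumerate}
Each set is empty, a single integer, or a residue class modulo a divisor of $R$.
\end{lem}

\begin{proof}
For (1) and (2), treat each residue modulo $q$ separately, so that we may take $k=qj$. In (1), a solution can exist only if $e'=we$ with $w$ in the group $F_v$ of the origin of $e$. The condition is then $(g^q)^jg_e^{-j}=w$. In (2), we need representatives of the form $(e_1,we_2)$ and $(e_1,w'e_2)$ with $w,w'\in F_v$. The condition is then $g_{e_1}^jwg_{e_2}^{-j}=w'$. Both are instances of (B) for $F_v$.

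In (3), if all letters of $W$ are $t$-periodic, we test $0\le k<R$. Otherwise, apply (2) to an aperiodic letter of $W$ and the letter of $W'$ in the same position. This leaves at most one candidate $k$. Using (2), rename each letter $\theta$ of $W$ as $t^k\theta$ if this is a letter of $W'$, and as a dummy symbol if it is not. Then compare the two words.
\end{proof}

Suppose $g\in Ft$ is hyperbolic and all types on its axis are periodic. For an edge $e$ of the axis, $\gamma=g_e^Q$ preserves each of these types, and so fixes the axis pointwise. Then
\begin{equation}\label{eq:dec}
g^R=c\gamma,\qquad c\in F,\qquad c\gamma=\gamma c,
\end{equation}
where $c$ has the same axis as $g$. The commutator is trivial because it fixes an edge. For elliptic $g$ we have \eqref{eq:dec} with $c=1$ and $\gamma=g^R$.

\begin{proof}[Proof of Proposition~\ref{prop:perm}]
\emph{Problem} (B). We solve \eqref{eq:B}. Let $L,L'$ be the translation lengths of $g,g'$, and let $v,v'$ be vertices on their axes or fixed by them. Note that $s=gg'^{-1}$ is a nontrivial element of $F$, so it fixes no edge.

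\emph{Case 1: $L=L'=0$.} If $v=v'$, there is no solution unless $h\in F_v$, and then we have an instance of (B) for $F_v$. Otherwise let $[v,v']=e_1\cdots e_r$. A solution satisfies $g^kv'=hv'$, so we may assume that $[v,hv']=e_1'\cdots e_r'$ has the same length. A geodesic is determined by its first edge and its sequence of types, and \eqref{eq:B} is equivalent to $g^ke_r=hg'^ke_r$. Therefore \eqref{eq:B} holds if and only if $g^ke_1=e_1'$, $g'^ke_r=h^{-1}e_r'$, and $t^k$ takes the type sequence of $[v,v']$ to that of $[v,hv']$. Apply Lemma~\ref{lem:types} and intersect the three sets.

\emph{Case 2: one of the axes, say that of $g$, has an aperiodic type.} We claim that any solution $k$ is polynomially bounded. The segment $J=[v,g^{-k}v]$ contains at least $k-1$ distinct types. On the other hand
\[
J\subset[v,v']\cup[v',g'^{-k}v']\cup g^{-k}[hv',v].
\]
The first and third segments contain polynomially many types. The intersection $I$ of $J$ with the second is at most a point, or lies on both axes. Away from the ends of $I$, the element $s$ shifts $I$ along itself by a nonzero amount at most $L+L'$. So every type in $I$ occurs in one of three subsegments of length at most $L+L'+2$. The types in each of these occur in boundedly many $G$-translates of $[v,g^2v]$ or of $[v',g'^2v']$, so there are polynomially many. This proves the claim, and we test all the possible $k$.

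\emph{Case 3: $L+L'>0$ and all types on the axes are periodic.} Write $g^R=c\gamma$ and $g'^R=c'\gamma'$ as in \eqref{eq:dec}. For $k=Rj+r$ with $0\le r<R$ we have $g^kv=c^jg^rv$. So $g^kv$ and $g'^kv'$ can be computed for any $k\in\Z$ given in binary. By projecting to the axes we can arrange that $v,v'$ is a closest pair of points on the two axes; for an elliptic element we use the chosen fixed vertex in place of the axis. Projections are medians with the endpoints of long segments of the axes.

A solution satisfies $\phi(k)=d_T(v,hv')$, where $\phi(k)=d_T(g^{-k}v,g'^{-k}v')$ is measured in edges. If $v\ne v'$ then $\phi(k)=d_T(v,v')+k(L+L')$. If $v=v'$, then $\phi$ is convex and $\phi(0)=0$. Also $\phi(2)>0$, since otherwise $s$ would fix an edge. In both cases $\phi$ is integer valued and strictly increasing for $k\ge1$. So binary search leaves at most two candidates. A candidate $k=Rj+r$ is a solution exactly when
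\[
\gamma^j(g^rg'^{-r})\gamma'^{-j}=c^{-j}hc'^j .
\]
This is decided by Case 1, applied to $\Phi^R$.

\emph{Problem} (A). We may assume that $g,g'$ have the same translation length $L$.

Suppose $L=0$. Consider the graph whose vertices and edges are the $F$-orbits of pairs $(\gamma,\sigma)$, where $\gamma\in Ft$ fixes the vertex or edge $\sigma$ of $T$. Its components correspond to the conjugacy classes of elliptic elements of $Ft$. The component of $g$ is the quotient of the fixed tree of $g$ by $C(g)$. There is at most one edge over each edge of $\Delta$, so there are boundedly many edges. Two vertices $(\gamma,v)$ and $(\gamma',v)$ coincide exactly when $\gamma,\gamma'$ are conjugate by $F_v$. So (A) for the vertex groups computes the component of $g$, together with conjugators, and tells whether it is the component of $g'$. By Bass--Serre theory, $C(g)$ is the free product of conjugates of the centralizers at the vertices of this component, and of one infinite cyclic group for each edge outside a maximal tree. This gives a basis, as bounded products of elements already computed.

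Suppose $L>0$. Let $W$ be the sequence of types at $L$ consecutive vertices of the axis of $g$, and define $W'$ likewise. The axis of $g$ in $\widehat T$ reads
\[
\Omega=\cdots(t^{-1}W)\,W\,(tW)\cdots .
\]
If $g,g'$ are conjugate then $W'$ occurs in $\Omega$. Conversely, an occurrence gives $h\in\hF$ matching $L+1$ consecutive edges of the two axes. Then $hgh^{-1}$ and $g'$ agree on an edge, so they are equal, and $h\in F$.

We therefore look for $W'$ in $t^k(W\,tW)$. If all letters of $W$ are periodic, it suffices to try $0\le k<R$. Otherwise $W'$ must have an aperiodic letter $\theta'$, and $k$ must satisfy $t^k\theta=\theta'$ for a letter $\theta$ of $W\,tW$. This leaves polynomially many $k$. For each, rename letters as in Lemma~\ref{lem:types} and use compressed pattern matching. A match gives edges $e,e'$ of $T$ such that $h$ should take $g^ke$ to $e'$. Write $k=qj+r$ with $0\le r<q$, and compute $w\in F$ with $wt^re=e'$. Then $h=wt^rg_e^jg^{-k}$, which is a compressed word in the generators of $G$.

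The same argument identifies $C(g)$ with the group of shifts preserving $\Omega$. This is trivial if $W$ has an aperiodic letter. Otherwise it is cyclic. Its generator is found from the first nontrivial occurrence of $U=W(tW)\cdots(t^{R-1}W)$ in $UU$.

\emph{Problem} (C). Let $\gamma c\gamma^{-1}=c^\kappa$ with $\gamma\in G^+$, $c\ne1$ and $\kappa\ge1$. If $c$ is elliptic, its unique fixed vertex $v$ is fixed by $\gamma$. Let $\gamma_v\in Ft^q$ fix $v$. Then $\gamma^q\in F_v\gamma_v^{\deg\gamma}$, so $c$ is periodic or stretched for conjugation by $\gamma_v$ on $F_v$. These elements are accounted for by (C) for the vertex groups.

If $c$ is hyperbolic then $\kappa=1$. So $\gamma$ preserves the oriented axis of $c$ and permutes its finitely many types, which are therefore periodic. For an edge $e$ of this axis, $g_e^Q$ fixes the axis pointwise and commutes with $c$. So it remains to add to the list the elements $g_e^Q$, one for each orbit of edges.
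\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rank $0$ is trivial. Let $n\ge1$, assume the theorem in smaller ranks, and apply Proposition~\ref{prop:tt}. In case (ii) we use Proposition~\ref{prop:perm}. In case (i), $t$ fixes a vertex $v$ and $\Phi(F)\le F_v$. So $G$ is also the mapping torus of $\Phi|F_v$. Conjugation by $t$ moves all inputs into $F_v$ or $F_vt$, and each periodic element is conjugate in $F$ into $F_v$. So the inductive hypothesis applies. Now assume (iii).

\emph{Problem} (A). Apply Proposition~\ref{prop:loc} to $g$ and $g'$. If exactly one of $z_g,z_{g'}$ lies in $Y$, then $g,g'$ are not conjugate. If $z_g\notin Y$, then $g$ has a unique invariant ray. This ray is fixed pointwise by $C(g)$, so $C(g)=1$. If neither point lies in $Y$, then Lemma~\ref{lem:ray} decides conjugacy.

If $z_g\in Y$, then $C(g)$ lies in the stabilizer $P$ of $\cN_g$. If also $z_{g'}\in Y$, any conjugator takes $\cN_g$ to $\cN_{g'}$. The finite graph $\cN^q/F$ tells us whether these components lie in one orbit. If they do, we conjugate $g'$ so that they coincide. Then $g'\in Pg$, and all conjugators lie in $P$. We finish by applying Proposition~\ref{prop:perm} to the splitting $\cN_g$ of $P$ and the action of $g$ on it.

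\emph{Problem} (B). We solve \eqref{eq:B}. Put $z=z_g$, $z'=z_{g'}$, $y=p(o)$ and $s=gg'^{-1}\ne1$. Since $sz'=gz'$,
\[
d(z',sz')\le(1+\lambda)\,d(z,z').
\]
If $s$ is hyperbolic on $Y$, the left side is at least the translation length $d(y,s^2y)-d(y,sy)>0$. If $s$ is elliptic, its only fixed point is the midpoint of $[y,sy]$, and
\[
d(z',sz')=2\max\{d(z',y),d(z',sy)\}-d(y,sy),
\]
which we compute by \eqref{eq:D}. So we either compute a positive lower bound for $d(z,z')$, or find that $s$ fixes $z'$. In the second case $z=z'\in Y$.

In the first case, a solution satisfies $hz'=g^kz'$, whence
\[
\lambda^kd(z,z')=d(z,hz')\le d(z,y)+d(y,hy)+d(y,z').
\]
So $k$ is polynomially bounded, and we test all possibilities.

In the second case, there is no solution unless $h$ fixes $z$. Compute a vertex $x\in\cN_g$ and check whether $p(hx)=p(x)$. If so, Proposition~\ref{prop:dist}(4) gives a polynomially bounded $j$ such that $g^jsx$ and $g^jhx$ lie in $\cN_g$. Conjugating \eqref{eq:B} by $g^j$, we may assume that $s$ and $h$ lie in the stabilizer of $\cN_g$. Proposition~\ref{prop:perm} now applies.

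\emph{Problem} (C). Let $\gamma c\gamma^{-1}=c^\kappa$ with $\gamma\in G^+$, $c\ne1$ and $\kappa\ge1$. Suppose first that $c$ is elliptic on $Y$. Its fixed point is singular and equals $z_\gamma$. Let $\cN_0$ be the $\gamma$-invariant component of $\cN$, and let $P$ be its stabilizer. By Proposition~\ref{prop:N}(2), $c^{\kappa^k}=\gamma^kc\gamma^{-k}\in P$ for large $k$. For an edge $\xi$ of $\cN_0$ we have $\gamma^q\in Pg_\xi^{\deg\gamma}$. Hence $c^{\kappa^k}$ is periodic, if $\kappa=1$, or stretched, if $\kappa\ge2$, for conjugation by $g_\xi$ on $P$. So these elements are accounted for by applying Proposition~\ref{prop:perm} to the boundedly many orbits of components of $\cN^q$ with nontrivial stabilizer.

Suppose now that $c$ is hyperbolic on $Y$. Then $\kappa=\lambda^{\deg\gamma}\ge2$. We may assume that $c$ is not a proper power. Here we use the tree $T$ as it was before Convention~\ref{conv:sub}, with $m\le3N$ orbits of edges. The homothety $\gamma$ preserves the oriented axis of $c$ in $Y$, so the positive half of this axis is $p(E_\xi)$ for a periodic direction $\xi$. By Lemma~\ref{lem:bc}(2), applied to $E_\xi$ and $cE_\xi$, the ray $E_\xi$ eventually runs along the axis $\Lambda$ of $c$ in $T$. Thus $\Lambda$ is legal, and $\gamma\Lambda=\Lambda$.

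Let $h\in F$ take an edge $e$ of $\Lambda$ to a coherently oriented edge of $\Lambda$. For large $j$, the element $\gamma^jh\gamma^{-j}$ shifts the long segment $\gamma^je$ along $\Lambda$, so it commutes with $c$. Therefore $h$ commutes with $\gamma^{-j}c\gamma^j$, which is a root of $c$. So $h\in\langle c\rangle$, and a fundamental domain of $\Lambda$ crosses each oriented edge of $\Delta$ at most once.

Choose a bounded $i$ such that every $f^i(e)$ has more than $2m$ edges. One of these paths has a translate in $\Lambda$. So $c^{\pm1}$ is conjugate to the element read off at the first repetition of an oriented edge in that path. This gives at most $m$ candidates for $c$, up to conjugacy and inversion. The same applies to the root of each $\Phi^k(c)$. Hence for some $k\le2m$ the element $\Phi^k(c)$ is conjugate to $c^{\lambda^k}$. We test this for every candidate, and every $k\le2m$ for which $\lambda^k$ is an integer.

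In all cases we have made polynomially many calls in smaller rank, each on an input of polynomial size. The depth of the recursion is at most $N$, so the total time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $F=\Phi^N(F_N)$. The ranks of the groups $\Phi^i(F_N)$ do not increase, and free groups are Hopfian, so $\Phi|F$ is injective. By Stallings folding we compute a basis of $F$ and the restriction $\Phi|F$, as uncompressed words of polynomial length. The corresponding map of a rose is a model of polynomial size. The endomorphisms $\Phi$ and $\Phi|F$ have the same fixed subgroup and the same mapping torus, and every periodic conjugacy class of $\Phi$ meets $F$ in a periodic class of $\Phi|F$.

Part (2) is (A) for $g=t$. Part (3) follows from (C), and from (A) applied to bounded powers of $\Phi|F$. By Mutanguha's theorem~\cite{Mu21}, $G_\Phi$ is hyperbolic if and only if there are no periodic and no stretched elements, which gives (1). For (4), note that $u$ is always twisted conjugate to $\Phi(u)$. So $u,v$ are twisted conjugate if and only if $\Phi^N(u),\Phi^N(v)$ are twisted conjugate in $F$, and (A) applies.

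For the last statement we use the graph of Goldstein and Turner~\cite{GT}. Its vertex set is $F_N$, with an oriented edge labelled $a\in A^{\pm1}$ from $u$ to $a^{-1}u\Phi(a)$. The component of $1$ is the cover of the rose corresponding to $\Fix(\Phi)$. Call this oriented edge \emph{preferred} if $u$ begins with $a$. Call an edge \emph{exceptional} if neither of its orientations is preferred. In that case $u^{-1}a$ is a prefix of $\Phi(a)$, so there are at most $N|\Phi|_A$ exceptional edges, and we can list them.

In a reduced closed path at $1$, a preferred edge is never first, and the edge before it is preferred or exceptional. So every non-exceptional edge of such a path is reached from an exceptional one by following preferred edges along the path or its inverse. Let $\mathcal D_j$ consist of the vertex $1$, the exceptional edges, and the paths of $j$ preferred edges from their endpoints. It can be built in time polynomial in $j$ and $|\Phi|_A$. It contains the Stallings graph once $j$ is twice the number of edges of that graph. We increase $j$ until the component of $1$ in $\mathcal D_j$ has the rank found in (2). Its fundamental group is then a free factor of $\Fix(\Phi)$ of full rank, so it equals $\Fix(\Phi)$. Its core at $1$ is the Stallings graph.
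\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
(1) The automorphism is atoroidal exactly when all the subgroups in Theorem~\ref{thm:A}(3) are trivial. By \cite[Corollary~13.3]{FH}, it is primitively atoroidal exactly when every periodic class vanishes in $H_1(F_N;\Z/2)$; this criterion is also used in~\cite{KB}. We test it by evaluating the compressed bases in the finite group $H_1(F_N;\Z/2)\rtimes\langle\Phi_*\rangle$.

(2) By Fadell and Husseini~\cite{FaH}, the Reidemeister trace of the map is the image of $1-\sum_i\partial\Phi(a_i)/\partial a_i$ in the free abelian group on the twisted conjugacy classes. The Nielsen number is the number of classes with nonzero coefficient. The expression has at most $N|\Phi|_A+1$ terms, which we collect using Theorem~\ref{thm:A}(4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFH} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997), 215--244.

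\bibitem{BH92} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992), 1--51.

\bibitem{BMMV} O.~Bogopolski, A.~Martino, O.~Maslakova and E.~Ventura, \emph{The conjugacy problem is solvable in free-by-cyclic groups}, Bull. London Math. Soc. \textbf{38} (2006), 787--794.

\bibitem{BM} O.~Bogopolski and O.~Maslakova, \emph{An algorithm for finding a basis of the fixed point subgroup of an automorphism of a free group}, Internat. J. Algebra Comput. \textbf{26} (2016), 29--67.

\bibitem{Br00} P.~Brinkmann, \emph{Hyperbolic automorphisms of free groups}, Geom. Funct. Anal. \textbf{10} (2000), 1071--1089.

\bibitem{Br10} P.~Brinkmann, \emph{Detecting automorphic orbits in free groups}, J. Algebra \textbf{324} (2010), 1083--1097.

\bibitem{Ca} A.~Carvalho, \emph{The Post Correspondence Problem for free groups is undecidable}, arXiv:2607.13951.

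\bibitem{CL} M.~Cohen and M.~Lustig, \emph{On the dynamics and the fixed subgroup of a free group automorphism}, Invent. Math. \textbf{96} (1989), 613--638.

\bibitem{CT} D.~Collins and E.~Turner, \emph{Efficient representatives for automorphisms of free products}, Michigan Math. J. \textbf{41} (1994), 443--464.

\bibitem{DV} W.~Dicks and E.~Ventura, \emph{The group fixed by a family of injective endomorphisms of a free group}, Contemp. Math. \textbf{195}, Amer. Math. Soc., 1996.

\bibitem{FaH} E.~Fadell and S.~Husseini, \emph{The Nielsen number on surfaces}, Contemp. Math. \textbf{21} (1983), 59--98.

\bibitem{FH} M.~Feighn and M.~Handel, \emph{Algorithmic constructions of relative train track maps and CTs}, Groups Geom. Dyn. \textbf{12} (2018), 1159--1238.

\bibitem{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998), 425--452.

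\bibitem{GL} D.~Gaboriau and G.~Levitt, \emph{The rank of actions on $\mathbb R$-trees}, Ann. Sci. \'Ecole Norm. Sup. \textbf{28} (1995), 549--570.

\bibitem{GT} R.~Goldstein and E.~Turner, \emph{Fixed subgroups of homomorphisms of free groups}, Bull. London Math. Soc. \textbf{18} (1986), 468--470.

\bibitem{IT} W.~Imrich and E.~Turner, \emph{Endomorphisms of free groups and their fixed points}, Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989), 421--422.

\bibitem{KLL} R.~Kannan, A.~K.~Lenstra and L.~Lov\'asz, \emph{Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers}, Math. Comp. \textbf{50} (1988), 235--250.

\bibitem{KB} I.~Kapovich, \emph{Detecting fully irreducible automorphisms: a polynomial time algorithm}, with an appendix by M.~C.~Bell, Exp. Math. \textbf{28} (2019), 24--38.

\bibitem{Lo} A.~Logan, \emph{The conjugacy problem for ascending HNN-extensions of free groups}, preprint, 2022.

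\bibitem{Loh12} M.~Lohrey, \emph{Algorithmics on SLP-compressed strings: a survey}, Groups Complex. Cryptol. \textbf{4} (2012), 241--299.

\bibitem{Loh14} M.~Lohrey, \emph{The compressed word problem for groups}, Springer, 2014.

\bibitem{Ly} R.~Lyman, \emph{Train track maps on graphs of groups}, Groups Geom. Dyn. \textbf{16} (2022), 1389--1422.

\bibitem{Mu21} J.~P.~Mutanguha, \emph{The dynamics and hyperbolic geometry of free group endomorphisms}, Adv. Math. \textbf{384} (2021), 107714.

\bibitem{Mu22} J.~P.~Mutanguha, \emph{Constructing stable images}, preprint.

\bibitem{Sch} S.~Schleimer, \emph{Polynomial-time word problems}, Comment. Math. Helv. \textbf{83} (2008), 741--765.

\bibitem{Wa} J.~Wagner, \emph{An algorithm for calculating the Nielsen number on surfaces with boundary}, Trans. Amer. Math. Soc. \textbf{351} (1999), 41--62.

\end{thebibliography}

\end{document}
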